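# A short proof of the circle-flow theorem for almost periodic heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen, Wang and Zhou proved that every spatially inhomogeneous minimal set of an almost periodic equation $u_t=u_{xx}+f(t,u,u_x)$ on the circle embeds residually in an almost automorphically forced circle flow. We give a short proof from Sturm's zero-number theorem and Baire's theorem. It needs neither Floquet bundles nor the theory of strongly order-preserving pairs, and it describes the flow on the whole minimal set. We also correct one clause of the original statement and derive the companion theorems.

## 1. Setting and results

Let $f(t,u,p)$ be $C^1$, with $f$ and its first derivatives uniformly almost periodic in $t$. Its hull $Y=H(f)$ is the closure of its time translates in the compact-open topology. The hull is a compact metrizable abelian group, on which time translation $g\mapsto g\cdot t$ acts minimally by group translations. Consider
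$$u_t=u_{xx}+g(t,u,u_x),\qquad x\in S^1=\mathbb R/L\mathbb Z,\quad g\in Y. \tag{E}$$

Let $X\hookrightarrow C^1(S^1)$ be a fractional power space of $-\partial_x^2$. Then (E) generates a local semiflow $\Pi_t(u,g)=(u(t),g\cdot t)$ on $X\times Y$. Solutions are classical for $t>0$, and bounded forward orbits are precompact [5]. The semiflow commutes with the rotations $\sigma_au=u(\cdot+a)$.

Write $\Sigma A$ for the union of all rotations of $A$, and put
$$m(u)=\max_{S^1}u,\qquad M(g)=\{u:(u,g)\in M\}.$$
A *minimal set* is a nonempty compact invariant set $M\subset X\times Y$ with no proper subset of this kind. The elements of its fibres $M(g)$ are its *profiles*. It is *inhomogeneous* if they are nonconstant.

We call $f$ *$C^2$-admissible* if it is Lipschitz in $t$ and $C^2$ in $(u,p)$, and if $f$ and these derivatives are bounded and uniformly continuous on $\mathbb R\times B$ for every compact $B$. A continuous function $G$ is *almost automorphic* if every real sequence has a subsequence $t_n$ such that, for some $G^*$, both $G(t+t_n)\to G^*(t)$ and $G^*(t-t_n)\to G(t)$ pointwise.

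**Theorem A.** *Let $M$ be an inhomogeneous minimal set.*

**(1)** *All profiles of $M$ have the same least period $\ell\in(0,L]$.*

**(2)** *There is a residual invariant set $Y_0\subset Y$ such that for each $g\in Y_0$ there is $u_g\in X$ with $u_g(0)=m(u_g)$ and $M(g)\subset\Sigma u_g$.*

*Suppose also that $f$ is $C^2$-admissible. Put $\mathcal S=\mathbb R/\ell\mathbb Z$ and $M_0=\{(u,g)\in M:g\in Y_0\}$. For $(u,g)\in M_0$, define $c(u)\in\mathcal S$ by $u=\sigma_{c(u)}u_g$.*

**(3)** *For $g\in Y_0$, the function*
$$G(t;g)=g_p\big(t,u_{g\cdot t}(0),0\big)+\frac{u_{g\cdot t}'''(0)}{u_{g\cdot t}''(0)}$$
*is well defined and almost automorphic. The map $h(u,g)=(c(u),G(\cdot;g),g)$ is a homeomorphism of $M_0$ onto its image in $\mathcal S\times H(G)\times Y_0$.*

**(4)** *Let $c^g(t)=\int_0^tG(s;g)\,ds \bmod \ell$, a $C^1$ function with almost automorphic derivative. Then $h$ conjugates $\Pi_t|_{M_0}$ to the flow*
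$$(c,G,g)\mapsto\big(c+c^g(t),\,G(\cdot+t),\,g\cdot t\big).$$

**(5)** *There are a minimal flow $(Z,*)$, extending $Y$ with one-point fibres over $Y_0$, and a continuous $\Gamma:Z\to\mathbb R$, such that the flow on all of $\Sigma M$ is conjugate to the flow*
$$(c,\zeta)\mapsto\Big(c+\int_0^t\Gamma(\zeta*s)\,ds,\ \zeta*t\Big)\quad\text{on }\mathcal S\times Z.$$

Parts (1)–(4) are the main theorem of Shen, Wang and Zhou [7, Theorem 1.2], with one necessary correction. The map printed there is $\bar h_0(u,g)=(c(u),G(\cdot;g))$. It omits the coordinate $g$, although the definition of residual embedding in [7] keeps it. Section 5 shows that $\bar h_0$ need not be injective, and proves the printed statement whenever it is injective.

### Previous work

For separated boundary conditions, Shen and Yi proved that minimal sets are almost one-to-one extensions of the base [11]. On the circle, Shen, Wang and Zhou first obtained the embedding under restrictions on the dimensions of the centre and unstable spaces [8]. They removed these restrictions in [7], which contains the only proof of the general case that I know. That proof has two stages.

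- It first shows that the zero number is constant on $M$. This uses a proximality lemma, proved by two successive passages to the limit. It also uses the Floquet bundle theory of Chow, Lu and Mallet-Paret [4] to bound zero numbers as $t\to-\infty$.
- It then passes to the quotient $X/S^1$, introduces a fibrewise strong order, and excludes "strongly order-preserving pairs". This stage is imported from [8, Corollary 3.9, Lemmas 3.10–3.12, Theorem 3.1] and uses a lifting lemma from [12].

### What is new

I keep two ideas of [7, 8]: compare a solution with its rotations, and track its maximum. Three observations replace the machinery above.

1. The maxima of any two solutions in $M$ have the same upper limit, so they cannot stay apart. This gives proximality modulo rotation in one step.
2. It suffices to count zeros at $t=\pm\infty$ for all but finitely many rotations. The remaining rotations are handled at finite times, so no a priori bound at $-\infty$ is needed.
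3. The solution with the highest maximum in a fibre stays highest. Its orbit is dense, so the fibre is contained in one rotation orbit wherever the upper envelope is continuous. Envelope arguments of this kind are familiar for forced monotone maps; see Stark [13].

Sections 2–4 contain the whole proof of Theorem A and use no result of [7–12]. Part (5) strengthens the residual description in [7]. Section 6 proves the other theorems of [7].

## 2. The zero number

Let $z(w)$ be the number of zeros of $w\in C^1(S^1)$. Call $w$ *simple* if $w$ and $w'$ have no common zero. The simple functions form an open subset of $C^1(S^1)$, on which $z$ is locally constant.

**Sturm's theorem** (Angenent [1]; for merely bounded coefficients Chen [2], see also [6, Remark 1.3]). *Let $w\not\equiv0$ be a classical solution of*
$$w_t=w_{xx}+\beta(t,x)w_x+\gamma(t,x)w \tag{L}$$
*on $I\times S^1$, where $I$ is an open interval and $\beta,\gamma$ are continuous. Then $z(w(t))$ is finite and nonincreasing. If $w(t_0)$ is not simple, then $z(w(s))>z(w(t))$ whenever $s<t_0<t$.*

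In particular, $w(t)$ is simple outside a discrete set of times.

The difference of two solutions of (E) with the same $g$ solves an equation (L), so distinct solutions never merge. Hence $\Pi$ is a two-sided flow on every compact invariant set. A minimal set is connected, projects onto $Y$, and is the $\alpha$- and $\omega$-limit set of each of its points.

The next lemma is standard (compare [7, Lemma 2.5]). Finiteness of the limit is part of its conclusion.

**Lemma 1.** *Let $w$ solve an equation (L) near $t=+\infty$, and let $w^*\not\equiv0$ solve an equation (L) on $\mathbb R$. Suppose that $t_n\to+\infty$ and $w(t_n+s)\to w^*(s)$ in $C^1$ for every $s$. Then $w^*(0)$ is simple, and*
$$z(w^*(0))=\lim_{t\to+\infty}z(w(t)).$$
*The same holds with $-\infty$ in place of $+\infty$.*

*Proof.* By monotonicity the limit $k\in[0,\infty]$ exists. If $w^*(s)$ is simple, then $z(w^*(s))=z(w(t_n+s))$ for large $n$, so $z(w^*(s))=k$. There are such times $s$ on both sides of $0$. Hence the zero number of $w^*$ equals $k$ at $0$ and does not drop there. ∎

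For differences of solutions in a compact invariant set, convergence of the states at the times $t_n$ gives convergence at the times $t_n+s$, by continuity of the flow.

## 3. Proof of parts (1) and (2)

**Proof of (1).** If $\sigma_au=u$ at one point of $M$, the same holds along its orbit, and hence on all of $M$. So all profiles have the same group of periods. This is a proper closed subgroup of $\mathbb R$ containing $L$, so it equals $\ell\mathbb Z$ with $0<\ell\le L$. ∎

**Proposition 2** (the Constancy Lemma of [7]). *There is an integer $N$ such that, for every $g$, the difference of any two distinct elements of $\Sigma M(g)$ is simple and has $N$ zeros.*

*Proof.* Let $(u,g)\in M$ and $0<a<\ell$. Since $(u,g)$ is recurrent, Lemma 1 with $w^*=w$ shows that $u-\sigma_au$ is simple. Thus $z(u-\sigma_au)$ is locally constant on the connected space $M\times(0,\ell)$. Call its value $N$.

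Now let $u,v\in M(g)$, and put $w_a(t)=u(t)-\sigma_av(t)$. By minimality,
$$\limsup_{t\to+\infty}m(u(t))=\max_Mm=\limsup_{t\to+\infty}m(v(t)).$$
If the continuous function $m(u(t))-m(v(t))$ stayed away from $0$ for large $t$, it would have a fixed sign and these upper limits would differ. So along some $t_n\to+\infty$,
$$(u(t_n),v(t_n),g\cdot t_n)\to(u^*,v^*,g^*)\quad\text{with}\quad m(u^*)=m(v^*).$$

Choose $b$ so that $u^*$ and $\sigma_bv^*$ attain their maxima at a common point. Their difference is not simple, so Lemma 1 forces $u^*=\sigma_bv^*$. For $a\not\equiv b\pmod\ell$, the same lemma gives
$$\lim_{t\to+\infty}z(w_a(t))=z(u^*-\sigma_{a-b}u^*)=N.$$
The argument applies equally as $t\to-\infty$. By monotonicity, $z(w_a(t))\equiv N$ for all but finitely many $a\in S^1$.

Finally, take any $a$ with $w_a\not\equiv0$. Whenever $w_a(t)$ is simple, a small change of $a$ shows that $z(w_a(t))=N$. There are such times on both sides of $0$. So $w_a(0)$ is simple and has $N$ zeros. ∎

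**Proof of (2).** Aligning maxima and applying Proposition 2, we obtain, for $u,v\in M(g)$,
$$m(u)=m(v)\iff u\in\Sigma v. \tag{3.1}$$
The right side is preserved by the flow in both time directions. Hence $m(u(t))-m(v(t))$ vanishes either always or never, so the flow preserves the order of the maxima.

Let $Y_0$ be the set of $g$ for which $M(g)$ lies in one rotation orbit. This set is invariant. Define the upper envelope
$$\mu(g)=\max\{m(u):u\in M(g)\}.$$
It is upper semicontinuous because $M$ is compact. By Baire's theorem, its continuity points form a residual set.

Fix $(u,g_0)\in M$ with $m(u)=\mu(g_0)$. Order preservation gives $m(u(t))=\mu(g_0\cdot t)$ for all $t$. Let $g$ be a continuity point of $\mu$, let $v\in M(g)$, and choose $t_n$ with $\Pi_{t_n}(u,g_0)\to(v,g)$. Then
$$m(v)=\lim m(u(t_n))=\lim\mu(g_0\cdot t_n)=\mu(g).$$
By (3.1), $g\in Y_0$. Thus $Y_0$ is residual. For $g\in Y_0$, obtain $u_g$ by rotating an element of $M(g)$ so that it has a maximum at $0$. ∎

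## 4. Proof of parts (3)–(5)

**Phase and shape.** Each profile $u$ of $\Sigma M$ has exactly one maximum point modulo $\ell$. Indeed, if $x$ and $x+a$ are maximum points, then $u-\sigma_au$ is not simple, so it vanishes by Proposition 2.

Denote this point by $-c(u)\in\mathcal S$, and put $\hat u=\sigma_{-c(u)}u$. The map $c$ is continuous, since its graph is closed and $\mathcal S$ is compact. Let
$$Z=\{(v,g)\in\Sigma M:v(0)=m(v)\}.$$
Then
$$\Psi:\Sigma M\to\mathcal S\times Z,\qquad\Psi(u,g)=\big(c(u),(\hat u,g)\big)$$
is a homeomorphism, with inverse $(c,(v,g))\mapsto(\sigma_cv,g)$.

Since $\Pi$ commutes with rotations, $(v,g)*t=(\widehat{v(t)},g\cdot t)$ defines a flow on $Z$. It is a factor of $M$, hence minimal. Over $g\in Y_0$ its only point is $\zeta_g=(u_g,g)$, so $c$ agrees with the phase in Theorem A. Compactness of $Z$ gives
$$(v_n,g_n)\in Z,\quad g_n\to g\in Y_0\quad\Longrightarrow\quad(v_n,g_n)\to\zeta_g. \tag{4.1}$$

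**Regularity.** We recall the usual bootstrap. For a solution in $\Sigma M$, put $F(t)=g(t,u(t),u_x(t))$. Then
$$u(t)=e^{\partial_x^2}u(t-1)+\int_0^1e^{s\partial_x^2}F(t-s)\,ds,\qquad \|e^{s\partial_x^2}\|_{C^r\to C^{r+7/4}}\le Cs^{-7/8}\quad(0<s\le1).$$
For $0\le r\le2$, a uniform bound on $u$ in $C^{r+1}$ bounds $F$ in $C^r$, by $C^2$-admissibility. It therefore bounds $u$ in $C^{r+7/4}$. Taking $r=0,\frac34,\frac32$ in turn, we find that the profiles are bounded in $C^{13/4}$.

Convergence in $\Sigma M$ thus implies convergence in $C^3$. By (E), $u_x$ is $C^1$ in $(t,x)$ and solves (L) with $\beta=g_p$ and $\gamma=g_u$.

**The phase equation.** Every point of $\Sigma M$ is recurrent, so Lemma 1 with $w^*=w=u_x$ shows that $u_x$ is simple. Hence $v''(0)\ne0$ on $Z$, and
$$\Gamma(v,g)=g_p(0,v(0),0)+\frac{v'''(0)}{v''(0)}$$
is continuous on $Z$.

The continuous function $c(t)=c(u(t))$ satisfies $u_x(t,-c(t))=0$. By the implicit function theorem it is $C^1$, and
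$$\dot c(t)=\frac{u_{xt}}{u_{xx}}\bigg|_{x=-c(t)}=\Big(g_p+\frac{u_{xxx}}{u_{xx}}\Big)\bigg|_{x=-c(t)}=\Gamma\big((\hat u,g)*t\big). \tag{4.2}$$
So $\Psi$ is the conjugacy claimed in (5).

**Restriction to $Y_0$.** For $g\in Y_0$ we have $G(t;g)=\Gamma(\zeta_g*t)$. Its hull is $\{\Gamma(\zeta*\cdot):\zeta\in Z\}$, which does not depend on $g$.

Given a real sequence, choose a subsequence with $\zeta_g*t_n\to\zeta'=(v',g')$. The flow on $Y$ acts by translations, so $g'\cdot(-t_n)\to g$. By (4.1), $\zeta'*(-t_n)\to\zeta_g$. Hence $G(\cdot;g)$ is almost automorphic, with $G^*(t)=\Gamma(\zeta'*t)$.

By (4.1) again, $u_g$ and $G(\cdot;g)$ depend continuously on $g\in Y_0$. So $h$ and its inverse $(c,G,g)\mapsto(\sigma_cu_g,g)$ are continuous. This proves (3).

Finally, $G(\cdot;g\cdot t)=G(\cdot+t;g)$, and integrating (4.2) gives $c(u(t))=c(u)+c^g(t)$. This proves (4) and completes the proof of Theorem A. ∎

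## 5. The coordinate $g$

**It cannot always be omitted.** Take $L=2\pi$ and $f=(1+\cos t)u$. The periodic solution $e^{\sin t}\cos x$ gives an inhomogeneous minimal set $M$. The base is a single periodic orbit, so necessarily $Y_0=Y$. Here $c\equiv0$ and $G\equiv0$. Thus the printed map $\bar h_0(u,g)=(c(u),G(\cdot;g))$ sends the circle $M_0=M$ to a point.

Failure of injectivity is the only obstruction.

**Proposition 3.** *The map $\bar h_0$ is continuous and intertwines $\Pi_t$ with the flow $(c,G)\mapsto(c+\int_0^tG,\ G(\cdot+t))$. If it is injective, it is a homeomorphism onto its image.*

*Proof.* By (4.2), $\bar h(u,g)=\big(c(u),\Gamma((\hat u,g)*\cdot)\big)$ is a continuous intertwining map on $M$ that extends $\bar h_0$. Suppose $\bar h_0$ is injective. Since $M$ is compact, it suffices to show that $\bar h(P)=\bar h(P')$, with $P\in M_0$ and $P'\in M$, implies $P=P'$.

Let the base points of $P,P'$ be $g,g+\lambda$. By Baire's theorem there is $g_1\in Y_0\cap(Y_0-\lambda)$. Choose $t_n$ with
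$$g\cdot t_n\to g_1,\qquad\Pi_{t_n}P\to Q,\qquad\Pi_{t_n}P'\to Q'.$$
Then $Q,Q'$ lie in $M_0$, over $g_1$ and $g_1+\lambda$, and have the same image. Injectivity gives $\lambda=0$. Hence $P'\in M_0$, and so $P'=P$. ∎

## 6. The companion theorems

The following are Theorems 1.3–1.6 of [7], whose proofs there also draw on [9, 10]. By the proof of (1), a minimal set that is not inhomogeneous has only constant profiles. For such a set Proposition 2 holds trivially with $N=0$, and the proof of (2) is unchanged.

**Theorem B.** *Let $M$ be a minimal set. In each case below, the given map is a homeomorphism onto its image. It therefore conjugates $M$ to a minimal skew-product flow in $\mathbb R\times Y$.*

- **(a)** *On $S^1$, with $f$ even in $p$: the map $(u,g)\mapsto(u(x_0),g)$, for a suitable $x_0$.*
- **(b)** *On $[0,L]$ with Neumann conditions and $f$ even in $p$: the map $(u,g)\mapsto(u(0),g)$.*
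- **(c)** *On $[0,L]$ with Dirichlet conditions: the map $(u,g)\mapsto(u'(0),g)$, provided that either $f$ is odd in $u$, or $f(t,0,p)\equiv0$ and all profiles are nonnegative.*

*Proof.* By compactness, it suffices to prove injectivity.

(a) We use reflection, as in Chen and Matano [3]. Take $(u,g)\in M$ and a critical point $x_0$ of $u$. The function $w(t,x)=u(t,x)-u(t,2x_0-x)$ is a recurrent solution of an equation (L), and $w(0)$ is not simple. By Lemma 1, $w\equiv0$. The orbit is dense, so every profile is symmetric about $x_0$ and has a critical point there. By Proposition 2, distinct profiles in a fibre take different values at $x_0$.

(b), (c) Extend the profiles to $\mathbb R/2L\mathbb Z$, evenly in (b) and oddly in (c). In (c), $g(t,0,p)=0$ forces $u_{xx}=0$ at the endpoints, so in both cases the extensions are $C^2$. They solve (E), except that under the second hypothesis of (c) the nonlinearity is the $C^1$ function $\operatorname{sgn}(u)\,g(t,|u|,p)$.

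The proof of Proposition 2 applies to the extended set. It used only minimality in the $C^1$ topology, and that solutions over the same base point satisfy the same $x$-independent equation. So distinct profiles in a fibre have different pairs $(u(0),u'(0))$. The boundary condition makes one entry of this pair zero. ∎

**Theorem C.** *Let $\Omega$ be the $\omega$-limit set of a bounded forward orbit. One of the following holds.*

- **(i)** *$\Omega\subset\Sigma M_1$ for a minimal set $M_1\subset\Omega$.*
- **(ii)** *There is a minimal set $M_1\subset\Omega$ such that $\Omega\setminus\Sigma M_1$ is nonempty, and the $\alpha$- and $\omega$-limit sets of each of its points meet $\Sigma M_1$.*
- **(iii)** *There are minimal sets $M_1,M_2\subset\Omega$, with $\Sigma M_1\cap\Sigma M_2=\emptyset$, such that $\Omega\setminus(\Sigma M_1\cup\Sigma M_2)$ is nonempty, and the $\alpha$- and $\omega$-limit sets of each of its points meet $\Sigma M_1\cup\Sigma M_2$.*

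*Proof.* Let $\Omega=\omega(u_0,g_0)$. Rotations of minimal sets are minimal, so two sets of the form $\Sigma M$ are equal or disjoint. Suppose that $\Omega$ contains minimal sets $M_1,M_2,M_3$ with the $\Sigma M_i$ pairwise disjoint.

By (2), there are a common $g$ and $u_i\in M_i(g)$ with $M_i(g)\subset\Sigma u_i$. Relabel so that $m(u_1)\le m(u_2)\le m(u_3)$. Fix $v\in M_2(g_0)$, and put
$$w_a(t)=u_0(t)-\sigma_av(t),\qquad d(t)=m(u_0(t))-m(v(t)).$$

For $i\in\{1,3\}$, choose $t_n\to\infty$ with $\Pi_{t_n}(u_0,g_0)\to(u_i,g)$ and $v(t_n)\to v^*\in\Sigma u_2$. Precompactness and backward uniqueness give convergence at all times $t_n+s$. By Lemma 1, each $u_i-\sigma_av^*$ is simple and has $\lim_{t\to\infty}z(w_a(t))$ zeros. In particular, $m(u_i)\ne m(u_2)$.

These simple functions form a compact family. So for some $n$, the numbers $z(w_a(t_n))$ equal their final values for all $a$ at once. Then every $w_a(t)$ is simple for $t>t_n$, and hence $d(t)\ne0$ for $t>t_n$. But as $t\to\infty$, the continuous function $d$ accumulates at both $m(u_1)-m(u_2)<0$ and $m(u_3)-m(u_2)>0$. This is a contradiction.

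Thus the minimal subsets of $\Omega$ give either one or two sets $\Sigma M_i$. The $\alpha$- and $\omega$-limit sets of any point of $\Omega$ contain minimal sets, so they meet the union of these. If there are two, they cannot cover the connected set $\Omega$. This gives the three alternatives. ∎
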